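\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\inte}{int}
\numberwithin{equation}{section}

\begin{document}

\title{Finitely dependent hyperuniform and rigid\\ point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
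\maketitle

\begin{abstract}
\noindent
We show that hyperuniformity and rigidity require no long-range dependence.
In every dimension $d\ge2$ we construct stationary isotropic point processes
that are hyperuniform and rigid of any prescribed order, and whose
restrictions to sets beyond a fixed distance from each other are independent.
They arise from a Poisson process by changing an arbitrarily small fraction of
its points. On the line no such process exists. A finitely dependent process
turns out to be hyperuniform exactly when it is a bounded perturbation of a
lattice, and under a classical mixing condition number rigidity implies
hyperuniformity. We also prove two obstructions. No stationary hyperuniform or
number rigid process is a finitary factor of a Poisson process with finite mean
coding volume. Moreover, the stable matching of two independent processes with
equal intensities and bounded correlation functions never has exponential
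tails, which answers a question of Klatt, Last and Yogeshwaran.
\end{abstract}

\section{Introduction}\label{intro}

Disjoint parts of a Poisson process are independent, and its number variance
grows like the volume. A randomly shifted lattice has a far smaller number
variance in balls, but any one of its points fixes all the others. Disordered
hyperuniform and rigid point processes are commonly pictured between the two,
as random at short distances and ordered at long ones. The stable thinning of
Klatt, Last and Yogeshwaran \cite{KLY} is a striking instance: it looks like a
Poisson process in a given window, and it owes its behaviour on large scales
to the lattice with which it is matched. In this article we ask how much
long-range dependence is really needed. In dimensions $d\ge2$ the answer is
none at all.

Let $\Xi$ be a stationary simple point process on $\R^d$ with positive and
finite intensity. We regard it both as a set and as a counting measure, and
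write $\Xi_A:=\Xi\cap A$ and $\Xi(f):=\sum_{x\in\Xi}f(x)$. A {\em window} is a
compact convex set with interior points. We call $\Xi$ {\em hyperuniform}
\cite{TS} if
\begin{align}\label{ehyp}
\lim_{r\to\infty}r^{-d}\Var\Xi(rW)=0
\end{align}
for every window $W$. It is {\em rigid of order $m$} if, for every bounded
Borel set $B$ and every polynomial $P$ of degree at most $m$, the sum
$\Xi_B(P)$ is almost surely a function of $\Xi\setminus B$. The case $m=0$ is
{\em number rigidity} \cite{GP}. Finally, $\Xi$ is {\em $\ell$-dependent} if
$\Xi_A$ and $\Xi_B$ are independent for all Borel sets $A,B$, bounded or not,
at distance at least $\ell$. It is {\em finitely dependent} if this holds for
some $\ell>0$.

Our main result (Theorem \ref{tmain} and Corollary \ref{cmain}) provides, for
each $d\ge2$, stationary isotropic processes that are finitely dependent, have
number variance of surface order, have a structure factor vanishing to any
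prescribed order, and are rigid of any prescribed order. Thus the exterior of a
huge ball determines the number of points inside, although it is independent of
everything in the ball except for a boundary layer of fixed width. Such a
process can imitate any stationary ergodic process in a given bounded set
(Corollary \ref{cdense}). It cannot exist for $d=1$ (Theorem \ref{tscreen}).

We know of no earlier example of a stationary finitely dependent point process
with either of the two properties; see \cite{LR} for a survey of the available
models. The Ginibre process and the zeros of the Gaussian entire function
\cite{HKPV,GP} have rapidly decaying correlations of infinite range. Perturbed
lattices may have finitely dependent perturbations \cite{Flimmel} or even a
compactly supported truncated pair correlation function \cite{KKT}, but the
global shift that makes them stationary is shared by all their points. Fair
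partitions are used in \cite{GJT,KLLY} to produce hyperuniform processes, and
Lotz and Klatt \cite{LK} obtain in this way isotropic examples of arbitrarily
high order. Bj\"orklund \cite{Bj} realizes every essentially free ergodic
action of $\R^d$, $d\ge2$, by a hyperuniform process of arbitrarily high order.
His examples include mixing processes, but in them the exterior of any ball
determines the whole configuration. Our construction shares its outline with
\cite{Bj}: partition space into cells, round their volumes to integers, and
match moments in each cell. The rounding in \cite{Bj} passes remainders along
an infinite forest. Our main new step is a rounding with finite range of
dependence.

Some order does survive, and the second half of the paper describes it. Every
finitely dependent hyperuniform process screens its own fluctuations exactly
and is a bounded perturbation of a lattice (Theorem \ref{tscreen}). Klatt and
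Last \cite{KL} showed that a rigid process need not be hyperuniform, and asked
for general assumptions under which it is. Theorem \ref{trigid} shows that a
standard strong mixing condition suffices. Next, neither property can be
generated from a Poisson process by a translation covariant rule that inspects
a region of finite expected volume (Corollary \ref{cfactor}). This explains why
the local construction in \cite{KLY} needs a second ingredient such as the
lattice. Finally, \cite{KLY} ends by asking what can be said about a point
process if the matching distance between two independent copies of it has
exponential tails. By Theorem \ref{tmatch}, for the stable matching this forces
some correlation function to be unbounded or not to exist, as is the case for a
lattice.

The remaining sections are arranged as follows. In Section \ref{smain} we state
the main theorem and derive its corollaries. Its proof occupies Sections
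\ref{snet}--\ref{sfill}, the central step being Theorem \ref{tround}. Sections
\ref{sscreen}--\ref{smatch} treat the four results of the preceding paragraph
and can be read independently of the construction. Section \ref{sconc} lists
some open problems, and the appendix states the results that we quote.

\section{Local modifications of a point process}\label{smain}

We write $\lambda_d$ for Lebesgue measure, $Q:=[0,1)^d$, and $B(x,r)$ for a
closed ball, with $B_r:=B(0,r)$. For $A\subset\R^d$ let
$A^{+s}:=\{x:d(x,A)\le s\}$. A process is {\em invariant} if its law is
preserved by all isometries of $\R^d$. The letter $c$ denotes positive
constants whose value may change. Stationary finitely dependent processes are
mixing, and hence ergodic.

We also use point processes that carry random variables indexed by points, or
by pairs or triples of points. The restriction $Y_A$ of such a process $Y$
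consists of the points in $A$ and the variables with all indices in $A$. We say
that $Y'$ arises from $Y$ by an {\em operation of range $s$} if
\begin{itemize}
\item for each Borel set $A$, the conditional law of $Y'_A$ given $Y$ is a
function of $Y_{A^{+s}}$;
\item $Y'_A$ and $Y'_B$ are conditionally independent given $Y$ whenever
$d(A,B)>2s$.
\end{itemize}
Examples are independent marking and deterministic local rules. The operation
need not commute with translations.

\begin{lemma}\label{lrange}
If $Y$ is $\ell$-dependent and $Y'$ arises from $Y$ by an operation of range
$s$, then $Y'$ is $(\ell+2s)$-dependent.
\end{lemma}
\begin{proof}
Let $d(A,B)\ge\ell+2s$ and let $f,g$ be bounded. Then
$\BE[f(Y'_A)g(Y'_B)\mid Y]$ is the product of $\BE[f(Y'_A)\mid Y]$ and
$\BE[g(Y'_B)\mid Y]$. These are functions of the independent elements
$Y_{A^{+s}}$ and $Y_{B^{+s}}$.
\end{proof}

Let $\mathcal P_p$ be the space of polynomials of degree at most $p$. Given $p$
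and $s$, put
\[
e_z(f):=\inf_{P\in\mathcal P_p}\ \sup_{x\in B(z,s)}|f(x)-P(x)|,\qquad z\in\Z^d.
\]

\begin{theorem}\label{tmain}
Let $d\ge2$, $p\in\N$ and $\eps>0$, and let $\Psi$ be a stationary ergodic
point process with intensity $1$. There are constants $c,s$ and a point process
$\Xi$ with intensity $1$, jointly stationary with $\Psi$, with the following
properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item The symmetric difference $\Xi\triangle\Psi$ has intensity at most $\eps$.
\item $\Xi$ arises from $\Psi$ by an operation of range $s$.
\item Almost surely, for all bounded measurable $f$ with bounded support,
\[
\Big|\Xi(f)-\int f\,d\lambda_d\Big|\le c\sum_{z\in\Z^d}e_z(f).
\]
\item If $\Psi$ is finitely dependent, then so is $\Xi$, and
$\Var\Xi(f)\le c\sum_z e_z(f)^2$ for all such $f$.
\item If $\Psi$ is invariant, then so is $\Xi$.
\end{enumerate}
\end{theorem}

We draw two consequences before turning to the proof. For a finitely dependent,
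locally square-integrable process of intensity $1$, the reduced covariance
measure has compact support. Its Fourier transform is the {\em structure
factor}
\begin{align}\label{eS}
S(k)=\lim_{r\to\infty}r^{-d}\Var\Xi\big(\I_{rQ}\,e^{i\langle k,\cdot\rangle}\big),
\qquad k\in\R^d.
\end{align}

\begin{corollary}\label{cmain}
Let $d\ge2$, $m\in\N$ and $\eps>0$. There is an invariant finitely dependent
point process $\Xi$ with intensity $1$ such that
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Var\Xi(rW)=O(r^{d-1})$ as $r\to\infty$, for every window $W$;
\item $S(k)=O(\|k\|^m)$ as $k\to0$;
\item $\Xi$ is rigid of order $m$.
\end{enumerate}
It has a stationary coupling with a unit intensity Poisson process under which
the symmetric difference has intensity at most $\eps$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{tmain} to a Poisson process, with $p:=d+m$. For
$f=\I_{rW}$ we have $e_z(f)\le1$, and $e_z(f)=0$ unless $z$ is within distance
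$s$ of the boundary of $rW$. So (a) follows from (iv). For the real and
imaginary parts of the function in \eqref{eS}, Taylor's theorem gives
$e_z\le c\|k\|^{p+1}$ if $B(z,s)\subset rQ$, and the other $z$ contribute
$O(r^{d-1})$. Hence $S(k)\le c\|k\|^{2p+2}$.

For (c) we follow the method of \cite{GP}. Let $P\in\mathcal P_m$, let $g$ be
smooth with compact support and equal to $1$ near the origin, and put
$f_r(x):=P(x)g(x/r)$. The derivatives of $f_r$ of order $p+1$ are
$O(r^{m-p-1})$, so that $\sum_ze_z(f_r)=O(r^{d+m-p-1})=O(1/r)$. If $B$ is
bounded, then $f_r=P$ on $B$ for large $r$, and (iii) yields
\[
\Xi_B(P)=\lim_{r\to\infty}\Big(\int f_r\,d\lambda_d-(\Xi\setminus B)(f_r)\Big).
\qedhere
\]
\end{proof}

\begin{corollary}\label{cdense}
Let $d\ge2$, $m\in\N$ and $\eps>0$. Let $\Psi$ be stationary and ergodic with
intensity $1$, and let $B$ be a bounded Borel set. There is a stationary
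finitely dependent process $\Xi$ with intensity $1$ and properties {\rm(a)--(c)}
such that the laws of $\Xi_B$ and $\Psi_B$ have total variation distance at
most $\eps$.
\end{corollary}
\begin{proof}
Let $V$ be the net of Proposition \ref{pnet} below. Fill the Voronoi cells of
$tV$ with independent copies of $\Psi$. The resulting process $\Psi^*$ is
stationary and finitely dependent with intensity $1$. As $t\to\infty$, the
probability that $B$ lies in a single cell tends to $1$. Fix a large $t$, apply
Theorem \ref{tmain} to $\Psi^*$ with a small $\eps'$, and argue as in the
previous proof. It remains to note that
$\BP(\Xi_B\ne\Psi^*_B)\le\eps'\lambda_d(B)$.
\end{proof}

\begin{remark}
Corollary \ref{cmain} cannot be extended to stealthy or maximally rigid
processes. The structure factor of a finitely dependent process is real
analytic and not identically zero, so it vanishes to finite order. Also, the
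configuration outside a large ball is independent of that near its centre, so
it cannot determine it.
\end{remark}

\section{Nets}\label{snet}

We first need a partition of space into cells of bounded size. On $\Z^d$,
finitely dependent nets are obtained from the colouring of Holroyd and Liggett;
see \cite{HL,HSW}. Colourings of general graphs of bounded degree are derived
from it in \cite{Timar}. We combine these ideas with a scaling limit.

\begin{proposition}\label{pnet}
There is an invariant finitely dependent point process $V$ such that, almost
surely, $\|v-w\|\ge1$ for distinct $v,w\in V$, and $d(x,V)\le2$ for all
$x\in\R^d$.
\end{proposition}

Call a set {\em $t$-separated} if its points have mutual distances at least $t$.

\begin{lemma}\label{lcoarse}
There is $K=K(d)$ with the following property. If $Y$ is invariant,
$t$-separated and $\ell$-dependent, then there is an invariant, $2t$-separated
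and $(\ell+Kt)$-dependent process $Y'\subset Y$ with $Y\subset(Y')^{+2t}$.
\end{lemma}
\begin{proof}
Join points of $Y$ at distance less than $2t$. All degrees are at most
$\Delta:=5^d$. Give the points independent uniform labels in $[0,1]$ and direct
each edge towards the larger label. Say that $x\to y$ has type $(i,j)$ if, in
the order of the labels, $y$ is the $i$-th neighbour of $x$ and $x$ is the
$j$-th neighbour of $y$. The edges of one type form a graph on $Y$ with in- and
out-degrees at most $1$ and no directed cycles. Its components are therefore
directed paths, which may be infinite or consist of one vertex. Colour each
path of each type with an independent copy of the colouring in Theorem
\ref{tHL}, restricted to an interval. By stationarity no origin has to be
chosen. The vectors of colours, with one entry for each type, properly colour
the whole graph with at most $4^{\Delta^2}$ colours.

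Consider a Borel set $A$. Each path meets $A$ in a union of maximal runs of
consecutive vertices. By $1$-dependence these runs are coloured independently,
and the law on a run depends only on its order type. The runs are determined by
the labelled points in $A^{+2t}$. Applying this to $A\cup B$ as well, we see
that the colouring is an operation of range $2t$.

Now go through the colours in a fixed order, and select a vertex of the current
colour unless one of its neighbours has been selected before. The selected set
$Y'$ is a maximal independent set of the graph, and the selection is an
operation of range $2t\,4^{\Delta^2}$. All steps commute with isometries in
law, and Lemma \ref{lrange} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pnet}]
Let $Y_0$ consist of the points of a unit intensity Poisson process that have no
other point at distance less than $1$. It is invariant, $1$-separated,
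$3$-dependent and almost surely non-empty. Iterating Lemma \ref{lcoarse} gives
invariant, $2^n$-separated and $(K+3)2^n$-dependent processes $Y_n$ such that
each point of $Y_0$ is within distance $2^{n+1}$ of $Y_n$. Then
$V_n:=2^{-n}Y_n$ is $1$-separated and $(K+3)$-dependent, and
$d(0,V_n)\le2+2^{-n}d(0,Y_0)$.

The $1$-separated sets form a compact space in the vague topology, so a
subsequence of $(V_n)$ converges in law to an invariant $1$-separated process
$V$. For $\delta>0$, the configurations with a point in $B_{2+\delta}$ form a
closed set. Hence $d(0,V)\le2$ almost surely. By stationarity the same bound
holds at all rational points, and thus everywhere. If $f,g\ge0$ are continuous
with compact supports at distance at least $K+3$, then the identity
$\BE e^{-V_n(f)-V_n(g)}=\BE e^{-V_n(f)}\,\BE e^{-V_n(g)}$ passes to the limit.
So the restrictions of $V$ to open sets at distance at least $K+3$ are
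independent, and $V$ is $(K+4)$-dependent.
\end{proof}

From now on $V$ is this process, and $C_v$ is the Voronoi cell of $v\in V$. We
have $B(v,1/2)\subset C_v\subset B(v,2)$.

\section{Rounding the cell volumes}\label{sround}

At intensity $\rho$, the cell $C_v$ should receive $\rho\lambda_d(C_v)$ points.
We make these numbers integers by letting nearby cells exchange fractions of a
point.

\begin{theorem}\label{tround}
Let $d\ge2$ and $\rho>0$. There are random variables
$J_{vw}=-J_{wv}\in(-\frac12,\frac12)$, $v,w\in V$, which vanish for
$\|v-w\|>17$, such that $(V,J)$ is invariant and finitely dependent and
\begin{align}\label{env}
n_v:=\rho\lambda_d(C_v)+\sum_{w\in V}J_{vw}\in\Z,\qquad v\in V.
\end{align}
\end{theorem}

The idea is to start from a flow that has the right divergence and is given by
a local formula, but refers to a fixed origin. We then add independent
circulations, uniform modulo $1$, around small triangles. These erase all
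information about the origin. A similar mechanism makes the zeros of the
Gaussian entire function \cite{HKPV} and the signed zeros of Gaussian
Weyl--Heisenberg functions \cite{HKR} stationary, although the functions are
not. The formulas below are those of Whitney forms \cite{Whitney}.

Fix a smooth radial function $g\ge0$ that is positive on $B_2$ and vanishes
outside $B_3$. Then $h_v(x):=g(x-v)/\sum_{w\in V}g(x-w)$, $v\in V$, is a smooth
partition of unity. For $o\in\R^d$ and $v,w\in V$ put
\[
b^o_{vw}:=\frac\rho d\int\langle x-o,\,h_v\nabla h_w-h_w\nabla h_v\rangle\,dx
+\rho\int_{C_v}h_w\,dx-\rho\int_{C_w}h_v\,dx.
\]
This is antisymmetric in $(v,w)$ and vanishes for $\|v-w\|>6$. Since
$\sum_wh_w=1$ and $\sum_w\nabla h_w=0$, the sum over $w$ of the first term is
$-\frac\rho d\int\langle x-o,\nabla h_v\rangle\,dx=\rho\int h_v\,dx$. Therefore
\begin{align}\label{ediv}
\sum_{w\in V}b^o_{vw}=\rho\lambda_d(C_v).
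\end{align}
An array indexed by $V^3$ is {\em alternating} if it changes sign under
transpositions and vanishes when two indices agree.

\begin{lemma}\label{lgauge}
Let $d\ge2$ and $o\in\R^d$. There is a real alternating array $(t_{uvw})$,
vanishing on triples of diameter greater than $6$, such that
$b^0_{vw}-b^o_{vw}=\sum_ut_{uvw}$ for all $v,w\in V$.
\end{lemma}
\begin{proof}
Let $a:=\rho o/d$ and $M_{ij}(x):=(a_ix_j-a_jx_i)/(d-1)$. Then $M_{ij}=-M_{ji}$
and $\sum_j\partial_jM_{ij}=a_i$. We integrate by parts. The terms with second
derivatives cancel by antisymmetry, and we obtain
\[
b^0_{vw}-b^o_{vw}
=\int\sum_{i,j}(\partial_jM_{ij})(h_v\partial_ih_w-h_w\partial_ih_v)\,dx
=\int m_{vw}\,dx,
\]
where $m_{vw}:=2\sum_{i,j}M_{ij}\,\partial_ih_v\,\partial_jh_w$. Note that
$m_{vw}=-m_{wv}$ and $\sum_um_{uv}=0$. Hence
\[
t_{uvw}:=\int(h_um_{vw}+h_vm_{wu}+h_wm_{uv})\,dx
\]
is alternating and satisfies $\sum_ut_{uvw}=\int m_{vw}\,dx$. It vanishes unless
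the supports of $h_u,h_v,h_w$ have a common point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tround}]
A {\em triangle} is a three-point subset of $V$ of diameter at most $17$. Given
$V$, let $(U_{uvw})$ be an alternating array with values in $\R/\Z$ that has one
independent uniform variable for each triangle and vanishes on all other
triples. As the uniform law is symmetric, the orientation of the triangles is
irrelevant. Define $J^o_{vw}\in(-\frac12,\frac12]$ by
\[
J^o_{vw}\equiv\sum_{u\in V}U_{uvw}-b^o_{vw}\pmod1,
\]
and put $J:=J^0$.

If $0<\|v-w\|\le6$, then $v,w$ belong to a triangle, because there is $u\in V$
with $7\le\|u-v\|\le11$. So each $J^o_{vw}$ is, given $V$, either uniform or
zero, and it is zero for $\|v-w\|>17$. In particular the value $\frac12$ almost
surely does not occur, and $J^o$ is antisymmetric. Since $U$ is alternating,
$\sum_{u,w}U_{uvw}=0$. Thus \eqref{env} follows from \eqref{ediv}.

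The variables $J_{vw}$ with $v,w\in A$ are a function of the restriction of
$(V,U)$ to $A^{+17}$. By Lemma \ref{lrange}, $(V,J)$ is finitely dependent.

It remains to prove invariance. By Lemma \ref{lgauge}, $J^o$ is obtained from
the formula for $J^0$ on replacing $U$ by $U+t$. The array $t$ is a function of
$V$ and is supported on triangles, so $U+t$ has the same conditional law as $U$.
Hence the law of $(V,J^o)$ does not depend on $o$. An isometry $T$ maps the
construction with net $V$ and origin $0$ to the construction with net $TV$ and
origin $T0$. As $V$ is invariant, the image of $(V,J^0)$ under $T$ has the law
of $(V,J^{T0})$, which is the law of $(V,J^0)$.
\end{proof}

\section{Filling the cells}\label{sfill}

We now place $n_v$ points in $C_v$ with prescribed moments, as in
\cite{GJT,LK,Bj}. The next lemma is a uniform version of the existence of
averaging sets \cite{SZ}; related statements appear in \cite{LK,Bj}. Let
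$\phi\colon\R^d\to\R^D$ list the monomials of degrees $1,\dots,p$, and let
$\bar\phi_C$ be the average of $\phi$ over a window $C$.

\begin{lemma}\label{lquad}
There are $\eta>0$ and $m_0\in\N$, depending only on $d$ and $p$, with the
following property. Let $C$ be a window with $B_{1/2}\subset C\subset B_2$, let
$F$ be a finite set, $m\ge m_0$ and $\|y-\bar\phi_C\|\le\eta$. Then some
$m$-point set $\zeta\subset(\inte C)\setminus F$ satisfies $\zeta(\phi)=my$.
\end{lemma}
\begin{proof}
We first solve the problem approximately. As $1,\phi_1,\dots,\phi_D$ are
linearly independent on $B_{1/2}$, there are bounded functions $g_i$ supported
in $B_{1/2}$ with $\int g_i=0$ and $\int g_i\phi_j=\I\{i=j\}$. If $\eta$ is small
and $\|y'-\bar\phi_C\|\le2\eta$, then
$\I_C/\lambda_d(C)+\sum_i(y'-\bar\phi_C)_ig_i$ is a probability density on $C$
under which $\phi$ has mean $y'$. Let $M:=\sup_{B_2}\|\phi\|$. Sampling from this
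density and computing the variance, we find for every $l$ an $l$-point set
$\zeta_0\subset(\inte C)\setminus F$ with
\begin{align}\label{eapprox}
\|\zeta_0(\phi)-ly'\|\le M\sqrt l.
\end{align}

Next we prepare the corrections. Fix two disjoint open balls in $B_{1/2}$. As
$x$ ranges over either ball, the vectors $\partial_i\phi(x)$ span $\R^D$, since
a non-constant polynomial is not constant on a ball. So for $j=1,2$ there is a
non-empty open set $O_j$ of $k_j$-tuples of distinct points of the $j$-th ball
on which $G_j(x_1,\dots,x_{k_j}):=\sum_i\phi(x_i)$ is a submersion, and hence an
open map. The set $G_1(O_1)+G_2(O_2)$ contains a ball $B(a,\kappa)$ of $\R^D$.
Each point of this ball has a representation $G_1(x)+G_2(x')$ in which the
entries of $x$ and $x'$ avoid any given finite set. Indeed, first move $x$
slightly off that set and compensate by moving $x'$. Then move $x'$ off the set,
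by so little that the compensating move keeps $x$ off it.

Put $k:=k_1+k_2$, $q:=\lceil M\sqrt m/\kappa\rceil$, $l:=m-qk$ and
$y':=(my-qa)/l$. If $m_0$ is large, then $l\ge1$ and $\|y'-y\|\le\eta$. Choose
$\zeta_0$ as in \eqref{eapprox} and let $e:=\zeta_0(\phi)-ly'$, so that
$\|e/q\|\le\kappa$. Add to $\zeta_0$ successively $q$ groups of $k$ points, each
with $\phi$-sum $a-e/q$ and each avoiding $F$ and all earlier points. The result
has $m$ points and $\phi$-sum $ly'+qa=my$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
We work with $\Psi_\rho:=\rho^{-1/d}\Psi$, which has intensity $\rho$, and undo
the scaling at the end. Take $(V,J)$ from Theorem \ref{tround}, independent of
$\Psi$, and define the signed measures
\[
\mu_v:=\rho\lambda_d(\,\cdot\cap C_v)+\sum_{w\in V}J_{vw}\,\delta_{(v+w)/2},
\qquad v\in V.
\]
Then $\mu_v$ has total mass $n_v$ and is supported in $B(v,9)$. By the
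antisymmetry of $J$,
\begin{align}\label{esum}
\sum_{v\in V}\mu_v=\rho\lambda_d.
\end{align}
Call a finite set $\xi\subset\inte C_v$ {\em admissible} if $\xi(P)=\mu_v(P)$ for
all $P\in\mathcal P_p$. The atomic part of $\mu_v$ has total variation at most
$35^d$, whatever the value of $\rho$. Hence Lemma \ref{lquad}, applied to
$C_v-v$ and $m=n_v$, shows that admissible sets exist once $\rho$ exceeds a
constant depending on $d$ and $p$.

Let $\xi_v$ be an admissible set containing as many points of $\Psi_\rho$ as
possible, and let $\Xi_\rho:=\bigcup_v\xi_v$. For each $j$, the ordered
admissible sets with at least $j$ points in $\Psi_\rho$ form a $\sigma$-compact
set. By Theorem \ref{tAK}, $\xi_v-v$ can thus be chosen as a fixed Borel function
of $(\Psi_\rho,V,J)$ in $B(v,17)$, seen from $v$. We evaluate this function in
an orthonormal frame at $v$ with the Haar distribution, chosen independently for
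each $v$. Admissibility does not depend on the frame. Then $\Xi_\rho$ and
$\Psi_\rho$ are jointly stationary, and (v) holds. The restriction of $\Xi_\rho$
to $A$ is a function of the restrictions to $A^{+20}$ of $\Psi_\rho$, of $(V,J)$
and of the frames. The last two together form a finitely dependent process that
is independent of $\Psi$. This gives (ii).

To prove (i), condition on $V$ and fix $v\in V$ and $\delta\in(0,1)$. Let $\Psi'$
be obtained from $\Psi_\rho\cap\inte C_v$ by deleting each point independently
with probability $\delta$. By the mean ergodic theorem,
$\rho^{-1}\Psi'(P)\to(1-\delta)\int_{C_v}P\,dx$ in probability as
$\rho\to\infty$, for every polynomial $P$. Hence $m:=n_v-\card\Psi'$ and
$y:=m^{-1}(\mu_v-\Psi')(\phi(\cdot-v))$ satisfy
\[
m/\rho\to\delta\lambda_d(C_v),\qquad y\to\bar\phi_{C_v-v}
\]
in probability. By Lemma \ref{lquad} with $F=\Psi'-v$, the probability that
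$\Psi'$ is contained in an admissible set tends to $1$. In that event
$\card(\xi_v\cap\Psi_\rho)\ge\card\Psi'$. As $\delta$ is arbitrary,
\[
\liminf_{\rho\to\infty}\rho^{-1}\BE[\card(\xi_v\cap\Psi_\rho)\mid V]\ge\lambda_d(C_v).
\]
Both $\Xi_\rho(C_v)$ and $\Psi_\rho(C_v)$ have conditional mean
$\rho\lambda_d(C_v)+O(1)$. So
$\rho^{-1}\BE[(\Xi_\rho\triangle\Psi_\rho)(C_v)\mid V]$ tends to $0$, and it is
bounded by a constant. A bounded number of cells meet $Q$, so dominated
convergence gives $\rho^{-1}\BE(\Xi_\rho\triangle\Psi_\rho)(Q)\to0$. Fix $\rho$ so
large that this is at most $\eps$, and put $\Xi:=\rho^{1/d}\Xi_\rho$.

For $z\in\Z^d$, sum the measures $\xi_v-\mu_v$ over all $v$ with
$\rho^{1/d}v\in z+Q$, and let $\nu_z$ be the image of this sum under
$x\mapsto\rho^{1/d}x$. By \eqref{esum}, $\Xi-\lambda_d=\sum_z\nu_z$. For suitable
constants $c$ and $s$, each $\nu_z$ is supported in $B(z,s)$, has total variation
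at most $c$, and vanishes on $\mathcal P_p$. Hence $|\nu_z(f)|\le c\,e_z(f)$, which
is (iii). Taking $f=\I_{rQ}$ with $r\to\infty$ shows that $\Xi$ has intensity $1$.
If $\Psi$ is finitely dependent, then so is $\Xi$ by Lemma \ref{lrange}, and
$\nu_z,\nu_{z'}$ are independent when $\|z-z'\|$ exceeds a constant. Thus
$\Var\Xi(f)\le c\sum_z\BE\nu_z(f)^2$, and (iv) follows.
\end{proof}

\section{Perfect screening}\label{sscreen}

The deterministic bound in Theorem \ref{tmain}(iii) might seem a peculiarity of
our construction. We now show that order of this kind is unavoidable. Condition
(b) below is an exact, finite range form of the sum rules for charged fluids
\cite{Martin}.

\begin{theorem}\label{tscreen}
Let $d\ge1$ and let $\Xi$ be stationary and $\ell$-dependent, with intensity $1$
and $\BE\Xi(Q)^2<\infty$. The following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item Condition \eqref{ehyp} holds for some window.
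\item $\BE[\Xi(B^{+\ell})\mid\Xi_B]=\lambda_d(B^{+\ell})$ almost surely, for
every bounded Borel set $B$.
\item $\Var\Xi(rW)=O(r^{d-1})$ for every window $W$.
\item Almost surely there is a bijection $\pi\colon\Z^d\to\Xi$ with
$\sup_z\|\pi(z)-z\|<\infty$.
\end{enumerate}
If $d=1$, then none of them holds.
\end{theorem}
\begin{proof}
Let $B$ be bounded, let $Y$ be the indicator of an event determined by $\Xi_B$
with $\BE Y>0$, and let $Y_x$ be the same function of $\Xi-x$. Put
$\gamma:=\Cov(Y,\Xi(B^{+\ell}))$. Condition (b) says that $\gamma=0$ for all
$B$ and $Y$.

(a)$\Rightarrow$(b). We have
$\Cov(Y_x,\Xi(rW))=\Cov(Y_x,\Xi(rW\cap(B^{+\ell}+x)))$. This is bounded, and it
equals $\gamma$ for all $x\in rW$ outside a set of volume $O(r^{d-1})$. So
$Z_r:=\int_{rW}Y_x\,dx$ satisfies
$\Cov(Z_r,\Xi(rW))=\gamma\lambda_d(rW)+O(r^{d-1})$. Since $\Var Z_r=O(r^d)$, the
Cauchy--Schwarz inequality gives $\gamma=0$.

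(b)$\Rightarrow$(c). Write $\Var\Xi(rW)=\sum_z\Cov(\Xi(D_z),\Xi(rW))$ with
$D_z:=rW\cap(z+Q)$. The terms are uniformly bounded, and they vanish if
$D_z^{+\ell}\subset rW$. Clearly (c) implies (a).

(b)$\Rightarrow$(d). Since $\Xi(B)\le\Xi(B^{+\ell})$, condition (b) gives
$\Xi(B)\le\lambda_d(B^{+\ell})$ almost surely. Using this for
$D:=B^{+\ell}\setminus B$, we get
\[
\Xi(B)=\lambda_d(B^{+\ell})-\BE[\Xi(D)\mid\Xi_B]\ge\lambda_d(B)-\lambda_d(D^{+\ell}).
\]
Together these yield $|\Xi(B)-\lambda_d(B)|\le\lambda_d((\partial B)^{+2\ell})$.
Almost surely this holds for all finite unions of lattice cubes, and Theorem
\ref{tLac} applies.

(d)$\Rightarrow$(b). The supremum of $|\Xi(x+rQ)-r^d|/r^{d-1}$ over $x\in\R^d$
and $r\ge1$ is finite and translation invariant. By ergodicity it is almost
surely a constant $K$. For large $r$, choose $n\ge cr^d$ sets
$B^{+\ell}+x_i\subset rQ$ at mutual distances at least $\ell$. The event
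$E:=\{Y_{x_1}=\dots=Y_{x_n}=1\}$ has probability $(\BE Y)^n>0$. By
$\ell$-dependence, conditioning on $E$ changes the mean number of points in each
of these sets by $\gamma/\BE Y$, and does not change it in the rest of $rQ$. Thus
$n|\gamma|/\BE Y\le Kr^{d-1}$, and so $\gamma=0$.

Finally let $d=1$ and assume (d). We argue as in \cite{AGL}. Define $F$ by
$F(0)=0$ and $F(t)-F(t')=\Xi((t',t])-(t-t')$ for $t'<t$. Then $G(\Xi):=\sup_tF(t)$
is finite and $G(\Xi-t)=G(\Xi)-F(t)\equiv G(\Xi)+t\pmod1$. So $e^{2\pi iG}$ is a
non-constant eigenfunction of the translations, which is impossible for a mixing
process.
\end{proof}

\begin{remark}
By (d), a finitely dependent hyperuniform process has no large holes. Unlike the
process in \cite{KLY}, it can therefore never be a thinning of a Poisson process.
In Corollary \ref{cmain} points have to be added as well as removed.
\end{remark}

\section{From number rigidity to hyperuniformity}\label{srigid}

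For $r\in\N$ let $Q_r:=[-r,r)^d$, and let $\alpha(r)$ be the strong mixing
coefficient between $\Xi_Q$ and $\Xi\setminus Q_r$; see the appendix. The next
theorem holds for all $d\ge1$. Its summability condition is familiar from central
limit theorems for random fields.

\begin{theorem}\label{trigid}
Let $\Xi$ be stationary. Assume that, for some $q>2$,
\[
\BE\Xi(Q)^q<\infty\qquad\text{and}\qquad\sum_{r\ge1}r^{d-1}\alpha(r)^{1-2/q}<\infty.
\]
If $\Xi$ is number rigid, then it is hyperuniform. For finitely dependent $\Xi$
it suffices that $\BE\Xi(Q)^2<\infty$.
\end{theorem}
\begin{proof}
By \eqref{eDav}, the covariances of $\Xi(A)$ and $\Xi(A')$, for $A\subset z+Q$
and $A'\subset z'+Q$, are dominated by a summable function of $z-z'\in\Z^d$.
Hence, for every window $W$,
\[
\lim_{r\to\infty}\frac{\Var\Xi(rW)}{\lambda_d(rW)}
=\sigma^2:=\lim_{r\to\infty}\Cov(\Xi(Q),\Xi(Q_r)).
\]
Let $Z_r:=\BE[\Xi(Q)\mid\Xi\setminus Q_r]$. By \eqref{eDav} and the monotonicity
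of $\alpha$,
\[
\Var Z_r=\Cov(\Xi(Q),Z_r)\le c\,\alpha(r)^{1-2/q}=o(r^{-d}).
\]
By rigidity, $\Xi(Q_r)$ is a function of $\Xi\setminus Q_r$. Therefore
\[
\Cov(\Xi(Q),\Xi(Q_r))=\Cov(Z_r,\Xi(Q_r))=o(r^{-d/2})\,O(r^{d/2}),
\]
and $\sigma^2=0$. In the finitely dependent case the covariances have finite
range and $Z_r$ is constant for large $r$, so \eqref{eDav} is not needed.
\end{proof}

\begin{remark}
For $d=2$, number rigidity can be added to the list in Theorem \ref{tscreen}.
Indeed, if $S(0)=0$ then $S(k)\le c\|k\|^2$, so that
$\Var\Xi(f)\le c\int\|\nabla f\|^2\,dx$. In the plane this can be made arbitrarily
small with $f=1$ on a given ball, which gives number rigidity as in \cite{GP,GL}.
\end{remark}

\section{Finitary factors}\label{sfactor}

The rule in Section \ref{sround} is local, but it commutes with translations
only in law. We now show that no sufficiently local rule can commute with
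translations and produce hyperuniformity or rigidity from independent input.

Let $d\ge1$ and let $\omega=(\omega_z)_{z\in\Z^d}$ be i.i.d., with values in any
measurable space. Write $\theta_z$ for the shifts and
$\Lambda(z,n):=z+\{-n,\dots,n\}^d$. Let $F$ be a measurable map from
configurations to finite subsets of $Q$, and let
\[
\Xi:=\bigcup_{z\in\Z^d}(z+F(\theta_z\omega)).
\]
We call $\Xi$ a {\em finitary factor} with {\em coding radius} $R$ if $R$ is a
measurable, almost surely finite, integer-valued function such that neither
$R(\omega)$ nor $F(\omega)$ changes when $\omega$ is altered outside
$\Lambda(0,R(\omega))$. Put $R_z:=R\circ\theta_z$ and $N_z:=\card F\circ\theta_z$.

\begin{theorem}\label{tfactor}
Assume that $\BE R^d<\infty$ and $\gamma:=\BE N_0<\infty$. If $\Xi$ is number
rigid, or satisfies \eqref{ehyp} for some window, then $\gamma$ is an integer.
\end{theorem}

This is a probabilistic analogue of the commensurability condition for gapped
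quantum systems \cite{Oshikawa}. The stable thinning of \cite{KLY} has $\gamma=1$.

In the continuum, consider a function $\Xi$ of an independently marked stationary
Poisson process that commutes with all translations. It is called finitary with
coding radius $R<\infty$ if neither $R$ nor $\Xi_Q$ changes when the input is
altered outside $B_R$.

\begin{corollary}\label{cfactor}
Let $\Xi$ be a finitary factor of a marked Poisson process, with positive and
finite intensity $\gamma$. If $\Xi$ is number rigid, or satisfies \eqref{ehyp} for
some window, then $\BE R^d=\infty$.
\end{corollary}
\begin{proof}
Otherwise, for each $t\in(0,1]$, Theorem \ref{tfactor} applies to $t^{-1}\Xi$, with
$\omega_z$ the input in the cube $t(z+Q)$. But $\gamma t^d$ is not an integer for
all $t$.
\end{proof}

In particular the Ginibre process and the zeros of the Gaussian entire function
have no finitary coding with finite mean volume.

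Let $\omega'$ be an independent copy of $\omega$. For finite $A\subset\Z^d$, let
$\omega^A$ agree with $\omega'$ on $A$ and with $\omega$ elsewhere. Since
$\BE R^d<\infty$, almost surely only finitely many boxes $\Lambda(z,R_z(\omega))$
meet $A$. So $\omega$ and $\omega^A$ produce the same points outside a bounded set,
and the following sum has finitely many non-zero terms:
\[
\Delta_A:=\sum_{z\in\Z^d}\big(N_z(\omega^A)-N_z(\omega)\big).
\]

\begin{lemma}\label{lcons}
Under the assumptions of Theorem \ref{tfactor}, $\Delta_A=0$ almost surely.
\end{lemma}
\begin{proof}
Suppose that $\Xi$ is number rigid. For each $n\in\N$, the number of points in
$B_n$ is almost surely given by the same function of the exterior for both
outputs. For large $n$ the two exteriors agree, so $\Delta_A=0$.

For the other case we assume $\BP(\Delta_A\ne0)>0$ and show that \eqref{ehyp}
fails, by a resampling argument in the spirit of \cite{AB}. Choose $K\ge1$ with
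$A\subset\Lambda(0,K)$, and then $K'\ge K$, so large that with positive
probability
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\Lambda(z,R_z(\omega))\cap A=\emptyset$ for all $z\notin\Lambda(0,K)$;
\item $R_z(\omega),R_z(\omega^A)\le K'$ for all $z\in\Lambda(0,K)$, and the sum of
$N_z(\omega^A)-N_z(\omega)$ over these $z$ is not zero.
\end{enumerate}
Call $j\in5K'\Z^d$ {\em good} if this holds for $(\theta_j\omega,\theta_j\omega')$.
Condition (2) at $j$ depends only on the variables in $\Lambda(j,2K')$, and these
boxes are disjoint. Let $s_j$ be the measure-preserving map that exchanges
$\omega$ and $\omega'$ on $A+j$.

Suppose that $j$ is good. Then $s_j$ changes neither the radius nor the output at
any $z\notin\Lambda(j,K)$. For $z\in\Lambda(j,K)$, the box $\Lambda(z,R_z)$ lies in
$\Lambda(j,2K')$ both before and after the exchange. It follows that $s_j$ does
not change the set of good sites.

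Let $I$ be the set of good $j$ with $\Lambda(j,K)+Q\subset rW$. Given $I$, the law
of $(\omega,\omega')$ is invariant under each $s_j$, $j\in I$. We may therefore
apply each of these maps according to an independent fair coin without changing
the law of $\Xi(rW)$. Given $(\omega,\omega')$, each map changes $\Xi(rW)$ by a
non-zero integer that does not depend on the other coins. Hence
$\Var\Xi(rW)\ge\frac14\BE\card I\ge cr^d$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tfactor}]
We run the rule on a torus. Let $M\ge20$ and $k:=\lfloor M/20\rfloor$, and note that
\[
\eps_M:=M^d\,\BP(R>k)+\sum_{n>k}n^{d-1}\BP(R\ge n)\to0\qquad\text{as }M\to\infty.
\]
For an $M\Z^d$-periodic configuration $\chi$, let $T_M(\chi)$ be the sum of
$N_z(\chi)$ over $z\in\{0,\dots,M-1\}^d$. Call a random periodic $\chi$ {\em locally
i.i.d.} if it has the law of $\omega$ on every cube with at most $M/2$ sites per
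side. We claim that if $\chi,\chi'$ are independent and locally i.i.d., then
\begin{align}\label{etorus}
\BP(T_M(\chi)\ne T_M(\chi'))\le c\,\eps_M.
\end{align}

Partition $\{0,\dots,M-1\}^d$ into at most $40^d$ boxes with at most $k$ sites per
side. Change $\chi$ into $\chi'$ one box at a time, together with its periodic
copies. Let $\chi^-,\chi^+$ be the configurations before and after the step for a
box $A$, and put $A_n:=A+\Lambda(0,n)$. Both configurations are locally i.i.d.
Outside an event of probability $2\eps_M$, all their radii are at most $k$, and
then
\[
T_M(\chi^+)-T_M(\chi^-)=\sum_{z\in A_k}\big(N_z(\chi^+)-N_z(\chi^-)\big).
\]
The event that all radii in $A_k$ are at most $k$ and this sum is non-zero depends
only on the variables in $A_{2k}$. There $(\chi^-,\chi^+)$ has the law of
$(\omega,\omega^A)$. For the latter pair the sum equals $\Delta_A=0$, unless
$\Lambda(z,R_z(\omega))$ meets $A$ for some $z\notin A_k$. This has probability at
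most $c\,\eps_M$, which proves \eqref{etorus}.

Let $\chi_M$ be the periodic extension of $\omega$ from $\{0,\dots,M-1\}^d$. By
\eqref{etorus} for two independent copies, there is an integer $t(M)$ with
$\BP(T_M(\chi_M)=t(M))\ge1-c\,\eps_M$. Now $\chi_M$ is also locally i.i.d.\ for the
period $2M$, and $T_{2M}(\chi_M)=2^dT_M(\chi_M)$. Comparing it with an independent
copy of $\chi_{2M}$ gives
\begin{align}\label{edouble}
t(2M)=2^dt(M)\qquad\text{for all large }M.
\end{align}

On the other hand, $M^{-d}T_M(\chi_M)\to\gamma$ in probability. Indeed, for fixed
$n$ the terms $N_z\I\{R_z\le n\}$ have bounded range of dependence and obey the law
of large numbers. The terms with $n<R_z\le k$ have mean at most
$\BE[N_0\I\{R>n\}]$, and with probability at least $1-\eps_M$ there are no others.
So $t(M)/M^d\to\gamma$. Iterating \eqref{edouble}, we get $t(M)=\gamma M^d$ for all
large $M$. Since $M^d$ and $(M+1)^d$ are coprime, $\gamma$ is an integer.
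\end{proof}

\section{Stable matchings at equal intensities}\label{smatch}

A partial matching $\tau$ between $\Phi$ and $\Psi$ is {\em stable} if no
$x\in\Phi$ and $y\in\Psi$ are closer to each other than either is to its partner,
an absent partner being infinitely far away. Suppose that $\Phi$ has intensity $1$.
The {\em typical matching distance} $X$ is defined by
$\BP(X>r)=\BE\card\{x\in\Phi_Q:\|\tau(x)-x\|>r\}$.

For two independent Poisson processes of equal intensity, $\BE X^d=\infty$
\cite{HPPS}. The proof extends to processes that tolerate the insertion or deletion
of points \cite{HS}, but rigid processes do not. One might therefore hope that
sufficiently uniform and rigid processes have light tails. They do not.

\begin{theorem}\label{tmatch}
Let $d\ge1$. Let $\Phi$ and $\Psi$ be independent stationary point processes with
intensity $1$, each of whose correlation functions exists and is bounded. Then
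there is almost surely a unique stable partial matching, and
\[
\BE X^{(d+4)^2}=\infty.
\]
\end{theorem}

No ergodicity or mixing is assumed, and the bounds may grow arbitrarily with the
order. The theorem covers all stationary determinantal processes of unit intensity.
Some regularity is necessary, since $X$ is bounded for two independently and
uniformly shifted copies of $\Z^d$.

The proof resembles the charge pump of Thouless \cite{Thouless}. Shifting $\Psi$
by a small vector leaves the law of the matching unchanged, so partners must be
exchanged along infinite paths. With light tails such paths would be too rare.

The process $\Phi\cup\Psi$ also has bounded correlation functions. In particular
all its interpoint distances are almost surely distinct. A {\em path} is a sequence
$z_0,z_1,\dots$ of distinct points of $\Phi\cup\Psi$, and its {\em lengths} are
$l_i:=\|z_{i+1}-z_i\|$. Fix $r\ge1$. For $k\in\N$ and $0<\eps\le r$, a
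{\em $(k,\eps)$-tie} is a path $z_0,\dots,z_{k+1}$ with $l_0\le r$ and
$|l_i-l_0|\le\eps$ for $1\le i\le k$.

\begin{lemma}\label{ltie}
For each $k$ there is a constant $c_k$ such that, for $n\ge c_k$, the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item The mean number of $(k,\eps)$-ties with $z_0\in Q$ is at most
$c_kr^d(r^{d-1}\eps)^k$.
\item The mean number of pairs of disjoint $(1,\eps)$-ties with $z_0\in Q$ and
$\|z_0'-z_0\|\le nr$ is at most $c_k(nr)^d(r^{2d-1}\eps)^2$.
\item If a path has at least $n/3$ edges, and its lengths are at most $r$ and have
no interior local minimum, then it contains a $(k,c_kr/n)$-tie.
\end{enumerate}
\end{lemma}
\begin{proof}
In a tie, $z_1$ lies in $B(z_0,r)$, and each later point lies in a spherical shell
of volume at most $cr^{d-1}\eps$ determined by the earlier ones. Integrating the
bounded correlation functions gives (i) and (ii). In (iii) the lengths first
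increase and then decrease, so their total variation is at most $2r$. The path
contains $\lfloor n/(3k+3)\rfloor$ disjoint blocks of $k+1$ consecutive edges, and
on one of them the variation is at most $c_kr/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmatch}]
Erasing the loops of an infinite descending chain gives an infinite path with
decreasing lengths. Suppose that it starts in $Q$ and has $l_0\le r$. By Lemma
\ref{ltie}(iii), for each large $n$ a $(d+1,cr/n)$-tie then starts in $Q^{+nr}$. By
(i) this has probability $O(1/n)$. So there is no infinite descending chain, and
Theorem \ref{tHPPS} gives existence and uniqueness.

Let $q:=(d+4)^2$ and suppose that $\BE X^q<\infty$. Then all points of $\Phi$ are
matched. By the mass transport principle the matched points of $\Psi$ have
intensity $1$, so $\tau\colon\Phi\to\Psi$ is a bijection. Let $u\in\R^d$ have norm
$\delta\in(0,1/2]$. Define $\sigma\colon\Phi\to\Psi$ by letting $\sigma(x)+u$ be
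the partner of $x$ in the stable matching of $\Phi$ with $\Psi+u$. Since
$(\Phi,\Psi+u)$ has the law of $(\Phi,\Psi)$, the map $\sigma$ is a bijection and
\begin{align}\label{eflux}
\BE\sum_{x\in\Phi_Q}(\tau(x)-\sigma(x))=u.
\end{align}

The edges of $\tau$ and $\sigma$ together form finite cycles, including double
edges, and doubly infinite alternating paths. On a finite cycle the vectors
$\tau(x)-\sigma(x)$ sum to zero, because $\tau$ and $\sigma$ enumerate the same
points of $\Psi$. Let each $x$ on a finite cycle share its vector equally among the
points of $\Phi$ on that cycle. Every point then receives zero in total, so by mass
transport the finite cycles contribute nothing to \eqref{eflux}. Let $I$ be the
intensity of the points of $\Phi$ on infinite paths. Separating the edges longer
than $r\ge2$, we obtain
\begin{align}\label{elower}
\delta\le2rI+cr^{1-q}.
\end{align}

We now bound $I$. From a point $z_0\in\Phi$ on an infinite path, follow the path for
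$n$ edges, starting with the $\tau$-edge. Suppose that all lengths
$l_0,\dots,l_{n-1}$ are at most $r$, and let $l_i$ be an interior local minimum. If
$\{z_i,z_{i+1}\}$ were a $\sigma$-edge, this pair would be unstable for $\tau$. So
it is a $\tau$-edge, and its two neighbours are $\sigma$-edges. The shift by $u$
changes each length by at most $\delta$, so the stability of the shifted matching
gives $\min\{l_{i-1},l_{i+1}\}\le l_i+2\delta$. Hence $z_{i-1},\dots,z_{i+2}$
contains a $(1,2\delta)$-tie. Two local minima whose indices differ by at least $4$
thus give two disjoint ties. If there are no such minima, then for large $n$ a
stretch of at least $n/3$ edges has no interior local minimum.

Consequently each of these segments contains an edge longer than $r$, or two
disjoint $(1,2\delta)$-ties, or a $(k,c_kr/n)$-tie. A given point lies in at most
$n$ segments. Mass transport and Lemma \ref{ltie} yield
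\[
I\le cn\big(r^{-q}+(nr)^dr^{4d-2}\delta^2+r^{d(k+1)}n^{-k}\big),
\]
where $c$ does not depend on $r$, $n$ or $\delta$. Let $r$ be a large integer, put
$a:=d^2+7d+1$, and choose
\[
n:=r^{d+1},\qquad\delta:=r^{-a},\qquad k:=a+2d+3.
\]
Since $q\ge a+d+3$, inequality \eqref{elower} becomes
\[
r^{-a}\le c\big(r^{d+2-q}+r^{a-1}r^{-2a}+r^{2d+2-k}\big)\le3c\,r^{-a-1}.
\]
This is false for large $r$.
\end{proof}

\section{Conclusions and Outlook}\label{sconc}

For $d\ge2$, hyperuniformity and rigidity of any finite order are compatible with
complete independence beyond a fixed distance, and with local statistics
arbitrarily close to those of any ergodic process. The order that remains is of a
different nature. It appears as exact screening, and as the impossibility of
generating the process from independent input by a covariant rule with finite mean
coding volume.

Several questions are left open. Our range of dependence is very large, and it
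would be interesting to know the smallest possible range at unit intensity, and how
it must grow with the order of rigidity. We do not know whether a finitely dependent
hyperuniform process can also be a Gibbs process for a natural interaction of finite
range. Finally, we have made no attempt to optimize the exponent $(d+4)^2$ in
Theorem \ref{tmatch}. It is natural to ask whether it can be replaced by $d$, at
least for mixing processes such as the Ginibre process.

\section{Appendix: Quoted results}\label{sapp}

\begin{theorem}[Holroyd and Liggett \cite{HL}]\label{tHL}
There is a stationary sequence $(X_i)_{i\in\Z}$ in $\{1,2,3,4\}$ with
$X_i\ne X_{i+1}$ almost surely, such that $(X_i)_{i\in A}$ and $(X_i)_{i\in B}$ are
independent whenever $A,B\subset\Z$ have distance greater than $1$.
\end{theorem}

\begin{theorem}[Arsenin and Kunugui; {\cite[Theorem 18.18]{Kechris}}]\label{tAK}
Let $\mathbb X$ be a standard Borel space, $\mathbb Y$ a Polish space, and
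$H\subset\mathbb X\times\mathbb Y$ a Borel set whose sections $H_x$ are
$\sigma$-compact. Then $\{x:H_x\ne\emptyset\}$ is Borel, and on it there is a Borel
map $f$ with $f(x)\in H_x$.
\end{theorem}

\begin{theorem}[Laczkovich \cite{Lac}]\label{tLac}
Let $\varphi\subset\R^d$ be locally finite. Suppose that, for all finite unions $H$
of cubes $z+Q$, $z\in\Z^d$, the quantity $|\varphi(H)-\lambda_d(H)|$ is at most a
constant times the surface area of $H$. Then there is a bijection
$\pi\colon\Z^d\to\varphi$ with $\sup_z\|\pi(z)-z\|<\infty$.
\end{theorem}

An {\em infinite descending chain} is a sequence of points $z_0,z_1,\dots$ for which
$\|z_{i+1}-z_i\|$ is strictly decreasing.

\begin{theorem}[{\cite[Lemma 15]{HPPS}}]\label{tHPPS}
Let $\varphi,\psi\subset\R^d$ be disjoint and locally finite. If $\varphi\cup\psi$ has
distinct interpoint distances and no infinite descending chain, then there is a
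unique stable partial matching between $\varphi$ and $\psi$. It is obtained by
repeatedly matching mutually closest pairs.
\end{theorem}

The {\em mass transport principle} \cite{HPPS} states that
$\BE T(Q\times\R^d)=\BE T(\R^d\times Q)$ for every random measure $T$ on
$\R^d\times\R^d$ whose law is invariant under diagonal shifts. By linearity it
extends to vector-valued $T$ with $\BE|T|(Q\times\R^d)<\infty$.

The {\em strong mixing coefficient} $\alpha$ of two $\sigma$-fields
$\mathcal A,\mathcal B$ is the supremum of $|\BP(A\cap B)-\BP(A)\BP(B)|$ over
$A\in\mathcal A$ and $B\in\mathcal B$. If $Y$ is $\mathcal A$-measurable, $Z$ is
$\mathcal B$-measurable and $q>2$, then Davydov's inequality
\cite[Section 1.2.2]{Doukhan} gives
\begin{align}\label{eDav}
|\Cov(Y,Z)|\le8\alpha^{1-2/q}\|Y\|_q\|Z\|_q.
\end{align}

\end{document}
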